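\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\SBDW}{\mathsf{SBDW}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\BD}{\mathbf{B}_{W,c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
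\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dle}{\trianglelefteq}

\begin{document}

\title[Regular permutahedron triangulations]{Regular Permutahedron Triangulations\\ via the Burau Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Sherman-Bennett, and Williams triangulated the permutahedron of a finite Coxeter group using a standard Coxeter element. They proved that the triangulation is regular for special base points in simply-laced type. We prove that their construction gives a regular flag triangulation for every Coxeter group of finite rank, finite or infinite, every standard Coxeter element, and every base point in the fundamental chamber. The coarser subdivision into Bruhat interval polytopes is regular in the same generality. The height functions are explicit and come from differentiating the Burau representation at $q=1$. By setting $q=0$ instead, we prove three conjectures of the same authors: the noncrossing Bruhat order and the noncrossing weak order coincide, and both are lattices. All arguments are type-uniform.
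\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Prelude}
The braid group of a finite Coxeter group has two well-known classifying spaces. One is glued from the permutahedron \cite{Sal}, and the other is glued from chains of noncrossing partitions \cite{Bes,BW}. Defant, Sherman-Bennett, and Williams \cite{DSW} related them by cutting the permutahedron into translates of such chains. Their proof finds a height function for a special realization of each simply-laced permutahedron using quiver representations. It then reaches the other finite cases by deformation and folding, and regularity is lost along the way. We show that the braid group itself supplies a height function, which works for all base points and does not require the Coxeter group to be finite.

\subsubsection{The permutahedron of a Coxeter system}
Let $(W,S)$ be a Coxeter system with $S=\{s_1,\ldots,s_r\}$, where $r\geq1$, and let $m_{ij}\in\{1,2,\ldots,\infty\}$ be the order of $s_is_j$. Let $V$ be a finite-dimensional real vector space with a nondegenerate symmetric bilinear form and linearly independent vectors $\alpha_1,\ldots,\alpha_r$ such that $(\alpha_i,\alpha_j)=-2\cos(\pi/m_{ij})$. Let $U$ be the span of these \dfn{simple roots}. One can always take $V=U\oplus U^*$, and for finite $W$ one can take the Euclidean space $V=U$. The group $W$ acts on $V$ by $s_i\xx=\xx-(\alpha_i,\xx)\alpha_i$.

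Fix a point $\yy$ in the \dfn{base region} $\BB=\{\xx\in V:(\alpha_i,\xx)>0\text{ for all }i\}$. The \dfn{$W$-permutahedron} is
\[\Perm_\yy=\conv(W\yy).\]
It is a full-dimensional convex subset of the $r$-dimensional affine space $\Aff=\yy+U$, and it is unbounded when $W$ is infinite.

\subsubsection{The SBDW simplices}
Write $\ell$ for Coxeter length, $\leq$ for Bruhat order, and $[u,v]$ for a Bruhat interval. Fix a standard Coxeter element $c$, and index $S$ so that $c=s_1\cdots s_r$. Let
\[W_c^+=\{u\in W:\ell(uc)=\ell(u)+r\}.\]
For $u\in W_c^+$, we have the \dfn{Bruhat interval polytope} $Q_u=\conv([u,uc]\yy)$. Let $\mathbf{Q}_c=\{Q_u:u\in W_c^+\}$. Following \cite{DSW}, let $\SBDW_\yy(W,c)$ be the collection of \dfn{Salvetti--Brady--Delucchi--Watt simplices}
\[\conv\{u_0\yy,\ldots,u_r\yy\},\qquad\text{where } u_0\lessdot u_1\lessdot\cdots\lessdot u_r=u_0c.\]
The main theorem of that paper \cite[Theorem~1.5]{DSW} says that these simplices triangulate $\Perm_\yy$ when $W$ is finite.

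\subsection{Triangulating the permutahedron using the Burau representation}
The \dfn{Euler form} of $c$ is the bilinear form $E$ on $U$ given by
\begin{equation}\label{eq:Euler}
E(\alpha_i,\alpha_j)=\begin{cases}(\alpha_i,\alpha_j)&\text{if }i<j,\\ 1&\text{if }i=j,\\ 0&\text{if }i>j.\end{cases}
\end{equation}
Let $\zeta\colon U\to\RR$ be the linear map with $\zeta(\alpha_i)=1$ for all $i$. Extend $E$ and $\zeta$ to $U[q^{\pm1}]=U\otimes\RR[q^{\pm1}]$. We will see that the affine maps
\[\bs_i\cdot\xi=\xi+\big((\alpha_i,\yy)-E(\alpha_i,\xi)-qE(\xi,\alpha_i)\big)\alpha_i\]
of $U[q^{\pm1}]$ satisfy the braid relations. Their linear parts form the generalized Burau representation.

\begin{definition}\label{def:height}
For $w\in W$ with reduced word $s_{i_1}\cdots s_{i_k}$, let $P_w(q)=\zeta(\bs_{i_1}\cdots\bs_{i_k}\cdot0)\in\RR[q]$. Define two height functions on $W\yy$ by
\[\hgt(w\yy)=P_w'(1)\qquad\text{and}\qquad\hgt^+(w\yy)=P_w'(1)+\log(1+P_w(1)).\]
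\end{definition}

Our main result is the following. Subdivisions of unbounded sets are required to be locally finite; see Section~\ref{subsec:polyhedral}.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be any Coxeter system of finite rank, let $c$ be a standard Coxeter element, and let $\yy\in\BB$.
\begin{enumerate}
\item[(a)] The collection $\mathbf{Q}_c$ is the regular subdivision of $\Perm_\yy$ induced by $\hgt$.
\item[(b)] The collection $\SBDW_\yy(W,c)$ is the regular triangulation of $\Perm_\yy$ induced by $\hgt^+$. For each $u\in W_c^+$, the simplices coming from the maximal chains of $[u,uc]$ triangulate $Q_u$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:S3}
Let $W=\mathfrak S_3$ and $c=s_1s_2$, and put $y_i=(\alpha_i,\yy)$. In the basis $\alpha_1,\alpha_2$, we have $\bs_1\cdot(a,b)=(y_1+b-qa,\,b)$ and $\bs_2\cdot(a,b)=(a,\,y_2+qa-qb)$. This gives
\[\begin{array}{c|cccccc}
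w&e&s_1&s_2&s_1s_2&s_2s_1&s_2s_1s_2\\ \hline
P_w(q)&0&y_1&y_2&y_1+2y_2&(1+q)y_1+y_2&(1+q)y_1+2y_2\\
\hgt(w\yy)&0&0&0&0&y_1&y_1
\end{array}\]
So $\hgt$ creases the hexagon along the diagonal from $s_2\yy$ to $s_1s_2\yy$, producing the quadrilaterals $Q_e$ and $Q_{s_2}$. The logarithmic term cuts each $Q_u$ along the diagonal from $u\yy$ to $uc\yy$.
\end{example}

The idea of the proof is as follows. Write $\bw$ for the positive braid lifting $w\in W$, and write $\pi_c$ for the simple dual braid lifting a $c$-noncrossing partition $\pi$ (see Section~\ref{subsec:dual}). We show that $\bu^{-1}\bw$ is a simple dual braid whenever $u\in W_c^+$ and $w\in[u,uc]$, and that $\pi_c\cdot0$ does not depend on $q$. The product rule then shows that $\hgt$ is affine on each $Q_u$. A second application of the product rule computes exactly how much $\hgt$ bends between adjacent cells.

\subsection{Edges and the noncrossing Bruhat order}
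The height function also determines the faces of the triangulation. Let $u*c$ denote the Demazure product of $u$ and $c$.

\begin{theorem}\label{thm:edges}
For $u,w\in W$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u\leq w$, and $u\yy$ and $w\yy$ are vertices of a common simplex of $\SBDW_\yy(W,c)$;
\item[(ii)] $\bu^{-1}\bw=\pi_c$ for some $c$-noncrossing partition $\pi$;
\item[(iii)] $u\leq w\leq u*c$.
\end{enumerate}
Moreover, the triangulation is flag: every set of pairwise adjacent vertices spans a simplex.
\end{theorem}

Even for finite $W$, our proof of Theorem~\ref{thm:edges} applies Theorem~\ref{thm:main} to an infinite Coxeter group.

The \dfn{$c$-noncrossing Bruhat order} $\leq_c$ of \cite[Definition~6.2]{DSW} is generated by those Bruhat covers $u\lessdot w$ that give edges of the triangulation. The \dfn{$c$-noncrossing weak order} of \cite[Definition~7.3]{DSW} is defined algebraically: one orders the positive Artin monoid using the covers $\mathbf{a}\lessdot\mathbf{a}t_c$, with $t$ a reflection, and pulls this order back along $w\mapsto\bw$ (see Remark~\ref{rem:definition}). For finite $W$, Conjectures~7.4--7.6 of \cite{DSW} predict that the two orders are isomorphic and that each is a lattice.

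\begin{theorem}\label{thm:lattice}
Let $(W,S)$ be any Coxeter system of finite rank, and let $c$ be a standard Coxeter element. Then $u\leq_c w$ if and only if $\bu^{-1}\bw$ lies in the dual braid monoid. In particular, the $c$-noncrossing Bruhat order equals the $c$-noncrossing weak order. This order is a lattice.
\end{theorem}

The order $\leq_c$ lies between the right weak order and the Bruhat order. Unlike the weak order, it has all finite joins even when $W$ is infinite.

\subsection{Past and present work}

\subsubsection{Triangulations}
For finite simply-laced $W$, regularity of the SBDW triangulation is proved in \cite[Proposition~4.4]{DSW} when $\yy$ comes from a totally stable linear stability function. Brady, Delucchi, and Watt \cite{BDW} independently constructed the triangulation for finite irreducible $W$ and bipartite $c$, and they used it to give an explicit homotopy equivalence between the two classifying spaces. Blanton, De Loera, and Sherman-Bennett \cite{BDS} study which triangulations and subdivisions of a finite permutahedron persist as $\yy$ varies. We borrow from \cite{DSW} the strategy of matching facets and checking a local folding condition, as well as the device of adding a concave term to the height. Our proofs do not rely on the results of that paper.

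\subsubsection{Bruhat interval polytopes}
Knutson, Sanchez, and Sherman-Bennett \cite[Theorem~C]{KSS} proved that $\mathbf{Q}_c$ is a subdivision when $W$ is a finite Weyl group, by degenerating the permutahedral variety. They describe its faces using the Demazure product, which gives the equivalence of (i) and (iii) in Theorem~\ref{thm:edges} for those groups. They prove regularity in types $A$, $B$, and $C$, and it is remarked in \cite{DSW} that their heights can be perturbed to induce the SBDW triangulation. To our knowledge, Theorem~\ref{thm:main}(a) is new in types $D$, $E$, $F$, and $H$, as is regularity of the triangulation for arbitrary $\yy$. For infinite $W$, the convex hulls of orbits are studied in \cite{HN} and Bruhat interval polytopes appear in \cite[Appendix~A]{BG}, but we know of no earlier proof that either collection is a subdivision.

\subsubsection{The Burau representation and dual braids}
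Burau representations of arbitrary Artin groups go back at least to Squier \cite{Sq}; see also \cite{BQ}. Their connection with the dual Garside structure has been developed by Calvez and Ito \cite{CI} and, categorically, by Licata and Queffelec \cite{LQ}. For finite $W$, it is known that every simple dual braid is a quotient of two positive lifts; see Digne--Gobet \cite{DG}, Gobet \cite{Gob}, and the references in the latter. Theorem~\ref{thm:edges} determines all such expressions $\bu^{-1}\bw$. For other lattices between the weak and Bruhat orders, see \cite{Sch}.

\subsection{Outline}
Section~\ref{sec:prelim} collects background on Coxeter groups, dual braids, and subdivisions. Section~\ref{sec:subdivisions} gives a local criterion for regularity that allows infinitely many cells. We prove Theorem~\ref{thm:main} in Section~\ref{sec:triangulating} and Theorems~\ref{thm:edges} and~\ref{thm:lattice} in Section~\ref{sec:combinatorics}. Section~\ref{sec:future} lists some remaining questions.

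\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter combinatorics}
Our reference for Coxeter groups is \cite{BB}. Let $T$ be the set of reflections of $W$. Each $t\in T$ has a positive root $\beta_t\in U$ with $(\beta_t,\beta_t)=2$ and $t\xx=\xx-(\beta_t,\xx)\beta_t$. We have $w<tw$ if and only if $w^{-1}\beta_t$ is positive. For $s\in S$, let $W_{\langle s\rangle}$ be the subgroup generated by $S\setminus\{s\}$. Define an affine function on $\Aff$ by
\[d(\xx)=\zeta(\yy-\xx),\]
and abbreviate $d(w\yy)$ to $d(w)$.

\begin{lemma}\label{lem:orbit}
The orbit $W\yy$ has the following properties.
\begin{enumerate}
\item[(a)] If $t\in T$ and $w<tw$, then $w\yy-tw\yy$ is a positive multiple of $\beta_t$. Hence, $d$ is strictly increasing along Bruhat order, and for $w\neq e$, the vector $\yy-w\yy$ is a nonzero nonnegative combination of simple roots.
\item[(b)] For each $M\in\RR$, only finitely many $w\in W$ satisfy $d(w)\leq M$.
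\item[(c)] The points $w\yy$ are distinct extreme points of $\Perm_\yy$.
\item[(d)] Each set $wW_{\langle s\rangle}\yy$ lies in a supporting hyperplane of $\Perm_\yy$ in $\Aff$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $w\yy-tw\yy=(w^{-1}\beta_t,\yy)\beta_t$. A positive root $\beta=\sum b_i\alpha_i$ satisfies $2=(\beta,\beta)\leq2\sum b_i^2\leq2\zeta(\beta)^2$, so $\zeta(\beta)\geq1$. If $w<ws_i$, then $d(ws_i)-d(w)=(\alpha_i,\yy)\zeta(w\alpha_i)\geq(\alpha_i,\yy)$. Thus, $d(w)\geq\ell(w)\min_i(\alpha_i,\yy)$, which proves (b). By (a), we have $d(w)>0=d(e)$ for $w\neq e$. Also, the coefficient of $\beta_s$ in $\yy-\xx$ is nonnegative on $\Perm_\yy$ and vanishes on $W_{\langle s\rangle}\yy$. Translating these two statements by $W$ gives (c) and (d).
\end{proof}

\subsection{Bruhat order}
We freely use the strong exchange, subword, and chain properties \cite[Theorems~1.4.3, 2.2.2, and~2.2.6]{BB}. We also need the following facts.
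\begin{itemize}
\item (\dfn{Lifting} \cite[Proposition~2.2.7]{BB}.) Let $x\leq x'$, and let $s\in S$ satisfy $sx'<x'$. If $sx>x$, then $x\leq sx'$ and $sx\leq x'$. Consequently, if $sx<x$, then $sx\leq sx'$.
\item Every interval of length $2$ has exactly four elements \cite[Lemma~2.7.3]{BB}.
\item If $x\leq x'$ lie in one coset $wW_{\langle s\rangle}$, then so does all of $[x,x']$. Indeed, passing to minimal coset representatives preserves order \cite[Proposition~2.5.1]{BB}.
\end{itemize}

For $s\in S$, let $w*s$ be the larger of $w$ and $ws$. The \dfn{Demazure product} $u*c$ is $(\cdots(u*s_1)*\cdots)*s_r$. By \cite[Lemma~3.4]{KM}, if $\mathsf u$ is a reduced word for $u$, then $w\leq u*c$ if and only if $\mathsf us_1\cdots s_r$ contains a reduced word for $w$ as a subword. In particular, $u\leq v$ implies $u*c\leq v*c$. If $u\in W_c^+$, then $u*c=uc$.

For finite $W$, the next lemma appears in \cite[Section~2.3]{DSW}.

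\begin{lemma}\label{lem:diamond}
Let $[v,w]=\{v,x,x',w\}$ be a Bruhat interval of length $2$. The open segment from $x\yy$ to $x'\yy$ meets the open segment from $v\yy$ to $w\yy$.
\end{lemma}

\begin{proof}
It suffices to find $\lambda>0$ such that
\begin{equation}\label{eq:diamond}
x\yy-v\yy\equiv-\lambda(x'\yy-v\yy)\pmod{\RR(w\yy-v\yy)}.
\end{equation}
Indeed, $(x\yy+\lambda x'\yy)/(1+\lambda)$ then lies on the line through $v\yy$ and $w\yy$, and its $d$-value is strictly between $d(v)$ and $d(w)$. The existence of $\lambda$ is symmetric in $x$ and $x'$. We induct on $\ell(w)$. Choose $s\in S$ with $sw<w$.

\medskip\noindent\textbf{Case 1.} Suppose $sv>v$. By lifting, we may take $x=sv$ and $x'=sw$. Then $x\yy-v\yy$ is a negative multiple of $\beta_s$, while $x'\yy-v\yy$ is congruent to $x'\yy-w\yy$, which is a positive multiple of $\beta_s$.

\medskip\noindent\textbf{Case 2.} Suppose $s$ is a left descent of $v$, $x$, and $x'$. Then $[sv,sw]=\{sv,sx,sx',sw\}$. Apply $s$ to the congruence for this interval.

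\medskip\noindent\textbf{Case 3.} In the remaining case, we may suppose $sv<v$ and $sx>x$. Lifting gives $x=sw$. Since $x'\neq x$, it also gives $sx'<x'$. Hence, $[sv,x]=\{sv,v,sx',x\}$. Applying $s$ to the congruence for this interval, we find that $sv\yy-v\yy$ is congruent to a negative multiple of $x'\yy-v\yy$ modulo $\RR(w\yy-v\yy)$. The vectors $sv\yy-v\yy$ and $x\yy-w\yy$ are both positive multiples of $\beta_s$, and the latter is congruent to $x\yy-v\yy$. This proves \eqref{eq:diamond}.
\end{proof}

\subsection{Noncrossing partitions and the Euler form}
For $w\in W$, let $\Mov(w)=(1-w)V$; note that $\Mov(w^{-1})=\Mov(w)$. A \dfn{reduced $T$-word} for $c$ is a shortest word in $T$ with product $c$. By \eqref{eq:Euler}, we have $E(\gamma,\delta)+E(\delta,\gamma)=(\gamma,\delta)$, so $E(\beta_t,\beta_t)=1$ for all $t\in T$. The following properties of $E$ are classical (compare \cite{How,RS}).

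\begin{lemma}\label{lem:Euler}
For $\gamma\in U$ and $\xx\in V$, we have
\begin{equation}\label{eq:Wall}
E(\gamma,\xx-c\xx)=(\gamma,\xx).
\end{equation}
Reduced $T$-words for $c$ have length $r$. If $t_1\cdots t_r$ is such a word and $\gamma_j=\beta_{t_j}$, then $\gamma_1,\ldots,\gamma_r$ is a basis of $U$, we have $E(\gamma_j,\gamma_i)=0$ for $i<j$, and $\Mov(t_i\cdots t_j)$ is the span of $\gamma_i,\ldots,\gamma_j$.
\end{lemma}

\begin{proof}
Let $\pi=t_1\cdots t_k$ be any product of reflections, and let $\gamma_j=\beta_{t_j}$. Applying the reflections one at a time gives
\begin{equation}\label{eq:triangular}
\xx-\pi\xx=\sum_{j=1}^ka_j\gamma_j,\qquad\text{where}\quad(\gamma_j,\xx)=a_j+\sum_{l>j}(\gamma_j,\gamma_l)a_l.
\end{equation}
So $\Mov(\pi)$ lies in the span of the $\gamma_j$. Equality holds when the $\gamma_j$ are independent, because nondegeneracy then lets us prescribe the numbers $(\gamma_j,\xx)$ freely. In particular, $\Mov(c)=U$. Hence, every reduced $T$-word for $c$ has length $r$, and its roots form a basis of $U$. Define $E'$ as in \eqref{eq:Euler} using this ordered basis. Then \eqref{eq:triangular} says that $E'$ satisfies \eqref{eq:Wall}. This applies in particular to $E$. Since $\Mov(c)=U$, only one form satisfies \eqref{eq:Wall}, so $E'=E$.
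\end{proof}

The set $\NC(W,c)$ of \dfn{$c$-noncrossing partitions} consists of the products of prefixes of reduced $T$-words for $c$. The \dfn{Hurwitz move} $tt'\to t'(t'tt')$ moves a letter to the left without changing it. Therefore, every subword of a reduced $T$-word for $c$ is a prefix of another such word. If $u_0\lessdot\cdots\lessdot u_r=u_0c$, then the \dfn{labels} $t_j=u_{j-1}^{-1}u_j$ form a reduced $T$-word for $c$.

\subsection{The dual braid group}\label{subsec:dual}
The \dfn{dual braid group} $\BD$ has a generator $t_c$ for each $t\in T\cap\NC(W,c)$. Its relations say that $(t_1)_c\cdots(t_r)_c$ is the same for all reduced $T$-words $t_1\cdots t_r$ for $c$. The \dfn{dual braid monoid} $\BD^+$ is the submonoid generated by the $t_c$. There is a homomorphism $b\mapsto\overline b$ from $\BD$ to $W$ sending $t_c$ to $t$.

If $t_1\cdots t_k$ is a prefix of a reduced $T$-word for $c$ and has product $\pi$, we call $\pi_c=(t_1)_c\cdots(t_k)_c$ a \dfn{simple dual braid}. It depends only on $\pi$, since any two such prefixes have length $\dim\Mov(\pi)$ and can be completed by the same suffix. In particular, if $tt_1\cdots t_k$ is a subword of a reduced $T$-word for $c$ and $\pi=t_1\cdots t_k$, then
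\begin{equation}\label{eq:Hurwitz}
t_c\,\pi_c=\pi_c\,(\pi^{-1}t\pi)_c.
\end{equation}

For $s\in S$, write $\bs=s_c$. We recall why these elements satisfy the braid relations. Suppose $i<j$ and $m=m_{ij}<\infty$. Let $t_1=s_i$, $t_2=s_j$, and $t_{k+2}=t_{k+1}t_kt_{k+1}$. Then $t_kt_{k+1}=s_is_j$, so $t_{k+m}=t_k$. Each $(t_k)_c(t_{k+1})_c$ equals $C=\bs_i\bs_j$, so $(t_k)_cC=C(t_{k+2})_c$. Hence, $\bs_jC^n=C^n(t_{2n+2})_c$. If $m=2n+1$, this is the braid relation. If $m=2n$, it becomes the braid relation after canceling $\bs_j$ on the right.

Thus, each $w\in W$ has a \dfn{positive lift} $\bw\in\BD^+$, obtained by lifting any reduced word \cite[Theorem~3.3.1]{BB}. For finite $W$, Bessis \cite{Bes} proved that the resulting map from the Artin group to $\BD$ is an isomorphism. For general $W$, we simply work in $\BD$, and ``positive Artin monoid'' refers to the submonoid generated by the $\bs_i$.

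\subsection{Polyhedral geometry}\label{subsec:polyhedral}
Let $\mathfrak X\subseteq\Aff$ be a set whose elements are all extreme points of $P=\conv(\mathfrak X)$, and let $h\colon\mathfrak X\to\RR$. An affine function $L$ on $\Aff$ \dfn{supports} $h$ if $L\leq h$ on $\mathfrak X$. Its \dfn{contact set} is then $\{\xx\in\mathfrak X:L(\xx)=h(\xx)\}$. A collection of polytopes is \dfn{locally finite} if each bounded set meets only finitely many of them.

A locally finite collection $\Theta$ of $r$-dimensional polytopes is the \dfn{regular subdivision of $P$ induced by $h$} if $\bigcup\Theta=P$ and the vertex set of each member of $\Theta$ is the contact set of a function supporting $h$. For finite $\mathfrak X$, this is the usual notion. Any two members $R,R'\in\Theta$ meet in a common face. Indeed, if $L,L'$ are their supporting functions, then $L-L'$ is nonnegative on $R$ and nonpositive on $R'$, and the only vertices of $R$ or $R'$ at which it vanishes are the common ones. If all members of $\Theta$ are simplices, then $\Theta$ is a \dfn{regular triangulation}.

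\section{A Result about Subdivisions}\label{sec:subdivisions}

Keep the notation of Section~\ref{subsec:polyhedral}. For an $r$-simplex $\nabla$ with vertices in $\mathfrak X$, let $h_\nabla$ be the affine function that agrees with $h$ on the vertices of $\nabla$. Suppose $\nabla$ and $\nabla'$ share a facet $F$ and lie on opposite sides of it. Let $\xx'$ be the vertex of $\nabla'$ outside $F$. We call the fold between the two simplices \dfn{flat} if $h(\xx')=h_\nabla(\xx')$ and \dfn{strict} if $h(\xx')>h_\nabla(\xx')$. Since $h_{\nabla'}-h_\nabla$ vanishes on $F$, these conditions say that it is identically zero, or that it is positive on the open side of $F$ containing $\xx'$, respectively. Both conditions are therefore symmetric in $\nabla$ and $\nabla'$.

The next proposition adapts the line-segment argument of \cite[Theorem~2.3.20]{DLRS} and \cite[Section~3.1]{DSW} to allow flat folds and infinitely many simplices.

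\begin{proposition}\label{prop:walk}
Let $\Theta$ be a locally finite collection of $r$-simplices with vertices in $\mathfrak X$. Suppose that for each $\nabla\in\Theta$ and each facet $F$ of $\nabla$ not lying in a supporting hyperplane of $P$, we are given a \emph{neighbor} in $\Theta$ that has $F$ as a facet, lies on the other side of $F$, and makes a flat or strict fold with $\nabla$. Then for all $\nabla\in\Theta$ and $\xx\in P$, there is a sequence $\nabla=\nabla_0,\ldots,\nabla_n$ of successive neighbors such that $\xx\in\nabla_n$ and
\[h_{\nabla}(\xx)\leq h_{\nabla_n}(\xx),\]
with equality only if all $n$ folds in the sequence are flat.
\end{proposition}

\begin{proof}
The collection $\Theta$ is countable. So we can choose $\xx_0\neq\xx$ in the interior of $\nabla$ that avoids the affine span of $G\cup\{\xx\}$ for every face $G$ of dimension at most $r-2$ of a member of $\Theta$. The half-open segment $I=[\xx_0,\xx)$ then misses all such faces, and it lies in the interior of $P$.

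Suppose $I$ meets the interior of $\nabla_k$ and $\xx\notin\nabla_k$. Then $I$ leaves $\nabla_k$ transversally through the relative interior of a facet $F$. This facet meets the interior of $P$, so there is a neighbor $\nabla_{k+1}$ across it. The segment enters the interior of $\nabla_{k+1}$, and $\xx$ lies strictly on the same side of $F$ as $\nabla_{k+1}$. Therefore, $h_{\nabla_k}(\xx)\leq h_{\nabla_{k+1}}(\xx)$, with equality only if the fold is flat. The exit points advance strictly along $I$, so the simplices $\nabla_k$ are distinct. By local finiteness, the process ends at a simplex containing $\xx$.
\end{proof}

If $\xx\in\mathfrak X$, then $\xx$ is an extreme point of $P$ and hence a vertex of $\nabla_n$. In this case, the inequality reads $h_\nabla(\xx)\leq h(\xx)$.

\section{Triangulating the Permutahedron}\label{sec:triangulating}

\subsection{Dual lifts of Bruhat covers}
For finite $W$, the edges of the noncrossing Bruhat order are labeled by dual generators in \cite[Section~6.2]{DSW}. We need the following form of this labeling for arbitrary $W$.

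\begin{proposition}\label{prop:lift}
Let $u\in W_c^+$. If $x\leq x'$ are in $[u,uc]$, then $\bx^{-1}\bx'=(x^{-1}x')_c$.
\end{proposition}

\begin{proof}
The labels of a saturated chain from $x$ to $x'$ form a subword of a reduced $T$-word for $c$. Hence, $x^{-1}x'\in\NC(W,c)$, and it suffices to treat covers $x\lessdot x'$. We induct on $\ell(u)$.

If $u=e$, then $x'$ and $x$ have reduced words $\mathsf as\mathsf b$ and $\mathsf{ab}$ that are subwords of $s_1\cdots s_r$. The claim is \eqref{eq:Hurwitz} applied to $s\mathsf b$.

Now choose $s\in S$ such that $v=su<u$. Then $v\in W_c^+$, and $vc=suc<uc$. We consider three cases.

\medskip\noindent\textbf{Case 1.} Suppose $sx'>x'$. Lifting gives $x'\leq vc$. Thus, $x$ and $x'$ lie in $[v,vc]$, and we are done by induction.

\medskip\noindent\textbf{Case 2.} Suppose $sx'<x'$ and $sx<x$. Then $v\leq sx\lessdot sx'\leq vc$. Replacing $x,x'$ by $sx,sx'$ changes neither $\bx^{-1}\bx'$ nor $x^{-1}x'$, so we are again done by induction.

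\medskip\noindent\textbf{Case 3.} Suppose $sx'<x'$ and $sx>x$. Lifting gives $x'=sx$ and $v\lessdot u\leq x\leq vc$. Let $t=v^{-1}u$ and $\pi=u^{-1}x$. By induction, $\bu=\bv t_c$ and $\bx=\bu\pi_c$. We also have $\bu=\bs\bv$ and $\bx'=\bs\bx$. Applying \eqref{eq:Hurwitz} to the labels of a maximal chain of $[v,vc]$ through $u$ and $x$, we obtain
\[\bx'=\bs\bv\,t_c\pi_c=\bu\,t_c\pi_c=\bu\,\pi_c(\pi^{-1}t\pi)_c=\bx\,(\pi^{-1}t\pi)_c.\]
Projecting to $W$ shows that $\pi^{-1}t\pi=x^{-1}x'$.
\end{proof}

\subsection{The Burau action}
For $t\in T\cap\NC(W,c)$ and $\xi\in U[q^{\pm1}]$, define
\begin{equation}\label{eq:action}
t_c\cdot\xi=\xi+\big((\beta_t,\yy)-E(\beta_t,\xi)-qE(\xi,\beta_t)\big)\beta_t.
\end{equation}

\begin{lemma}\label{lem:action}
Formula \eqref{eq:action} defines an affine action of $\BD$ on $U[q^{\pm1}]$. For $\pi\in\NC(W,c)$, the vector $\eta=\pi_c\cdot\xi$ is the unique solution of
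\begin{equation}\label{eq:simple}
\eta-\xi\in\Mov(\pi)[q^{\pm1}],\qquad E(\gamma,\eta)=(\gamma,\yy)-qE(\xi,\gamma)\quad\text{for all }\gamma\in\Mov(\pi).
\end{equation}
\end{lemma}

\begin{proof}
The linear part of \eqref{eq:action} has determinant $1-(1+q)=-q$, so the map is invertible. Let $t_1\cdots t_k$ be a prefix of a reduced $T$-word for $c$ with product $\pi$, and let $\gamma_j=\beta_{t_j}$. Put $\xi_k=\xi$ and $\xi_{j-1}=(t_j)_c\cdot\xi_j$. Since $E(\gamma_j,\gamma_j)=1$, we have
\[E(\gamma_j,\xi_{j-1})=(\gamma_j,\yy)-qE(\xi_j,\gamma_j).\]
The difference $\xi_0-\xi_{j-1}$ is a combination of $\gamma_1,\ldots,\gamma_{j-1}$, and $\xi_j-\xi$ is a combination of $\gamma_{j+1},\ldots,\gamma_k$. By Lemma~\ref{lem:Euler}, we may therefore replace $\xi_{j-1}$ by $\xi_0$ and $\xi_j$ by $\xi$ in this equation. So $\eta=\xi_0$ solves \eqref{eq:simple}. The solution is unique because the matrix $(E(\gamma_i,\gamma_j))$ is unitriangular. Taking $\pi=c$ shows that the defining relations of $\BD$ hold.
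\end{proof}

For $b\in\BD$, write $b\cdot\xi=X_b+M_b\xi$, where $X_b=b\cdot0$ and $M_b$ is linear. We regard $X_b$ and $M_b$ as functions of $q$. At $q=1$, formula \eqref{eq:action} says that $\yy-t_c\cdot\xi=t(\yy-\xi)$. Hence,
\[X_b(1)=\yy-\overline b\yy\qquad\text{and}\qquad M_b(1)=\overline b|_U.\]
The polynomial $P_w$ in Definition~\ref{def:height} is $\zeta(X_\bw)$. In particular, it is well defined, and $P_w(1)=d(w)$.

For any $u\in W$, define an affine function on $\Aff$ by
\[L_u(\xx)=\zeta\big(X_\bu'(1)+M_\bu'(1)(\yy-u^{-1}\xx)\big).\]
Differentiating $X_\bw=X_\bu+M_\bu X_{\bu^{-1}\bw}$ at $q=1$ gives
\begin{equation}\label{eq:gap}
\hgt(w\yy)-L_u(w\yy)=\zeta\big(u\,X'_{\bu^{-1}\bw}(1)\big)\qquad\text{for all }u,w\in W.
\end{equation}

\begin{lemma}\label{lem:flat}
If $\bu^{-1}\bw$ is a simple dual braid, then $\hgt(w\yy)=L_u(w\yy)$. In particular, if $u\in W_c^+$, then $\hgt$ agrees with $L_u$ on $[u,uc]\yy$.
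\end{lemma}

\begin{proof}
For $\xi=0$, the system \eqref{eq:simple} does not involve $q$. So $X_{\pi_c}$ is constant. Now apply \eqref{eq:gap} and Proposition~\ref{prop:lift}.
\end{proof}

\begin{lemma}\label{lem:bend}
Suppose $u_0\lessdot u_1\lessdot\cdots\lessdot u_{r+1}$, where $u_r=u_0c$ and $u_{r+1}=u_1c$. Then
\[\hgt(u_{r+1}\yy)-L_{u_0}(u_{r+1}\yy)=d(u_{r+1})-d(u_r)>0.\]
\end{lemma}

\begin{proof}
Let $t=u_0^{-1}u_1$. Both $u_0$ and $u_1$ are in $W_c^+$, so $\bu_{r+1}=\bu_1\bc=\bu_0t_c\bc$ by Proposition~\ref{prop:lift}. Since $\bc$ is a simple dual braid, $X_\bc$ is the constant $\yy-c\yy$. By \eqref{eq:Wall},
\[E(\yy-c\yy,\beta_t)=(\yy-c\yy,\beta_t)-E(\beta_t,\yy-c\yy)=-(c\yy,\beta_t).\]
Thus, \eqref{eq:action} gives $X'_{t_c\bc}(1)=(c\yy,\beta_t)\beta_t=c\yy-tc\yy$. Applying $u_0$ to this vector gives $u_r\yy-u_{r+1}\yy$, so the result follows from \eqref{eq:gap}.
\end{proof}

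\subsection{Folds between SBDW simplices}

\begin{lemma}\label{lem:simplices}
The collection $\SBDW_\yy(W,c)$ is nonempty and locally finite, and it consists of $r$-dimensional simplices. The collection $\mathbf Q_c$ is also locally finite.
\end{lemma}

\begin{proof}
Let $u_0\lessdot\cdots\lessdot u_r=u_0c$ have labels $t_1,\ldots,t_r$, and let $\gamma_j=\beta_{t_j}$. Then
\[u_0^{-1}(u_{j-1}\yy-u_j\yy)=(\gamma_j,\yy)\,t_1\cdots t_{j-1}\gamma_j.\]
This is a nonzero multiple of $\gamma_j$ plus a combination of $\gamma_1,\ldots,\gamma_{j-1}$. So these $r$ vectors are independent by Lemma~\ref{lem:Euler}. Bruhat intervals are finite and $d\geq d(u)$ on $Q_u$, so local finiteness follows from Lemma~\ref{lem:orbit}(b). Finally, $e\in W_c^+$.
\end{proof}

We call $u_0$ the \dfn{base} of the simplex $\conv\{u_0\yy,\ldots,u_r\yy\}$. The matching of facets in the next proof is the one in \cite[Proposition~4.2]{DSW}.

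\begin{proposition}\label{prop:folds}
Let $F$ be a facet of $\nabla\in\SBDW_\yy(W,c)$ that does not lie in a supporting hyperplane of $\Perm_\yy$. Then some $\nabla'\in\SBDW_\yy(W,c)$ has $F$ as a facet, lies on the other side of $F$, and has the following properties. For $\hgt^+$, the fold between $\nabla$ and $\nabla'$ is strict. For $\hgt$, it is flat if the two simplices have the same base and strict otherwise.
\end{proposition}

\begin{proof}
Let $\nabla$ come from the chain $u_0\lessdot\cdots\lessdot u_r$, and let $u_i\yy$ be the vertex outside $F$. Let $\mathsf u$ be a reduced word for $u_0$, so that $\mathsf us_1\cdots s_r$ is a reduced word for $u_r$. Put $\phi(z)=\log(1+z)$, and let $\Lambda$ be the affine function that agrees with $\phi\circ d$ on the vertices of $\nabla$. By Lemma~\ref{lem:flat}, we have $\hgt_\nabla=L_{u_0}$ and $\hgt^+_\nabla=L_{u_0}+\Lambda$.

\medskip\noindent\textbf{Case 1.} Suppose $0<i<r$. Write $[u_{i-1},u_{i+1}]=\{u_{i-1},x,x',u_{i+1}\}$ with $x=u_i$. Obtain $\nabla'$ by replacing $x$ with $x'$; it has the same base as $\nabla$. By Lemma~\ref{lem:diamond}, some point $\pp=(1-a)x\yy+ax'\yy$ with $0<a<1$ lies on the segment from $u_{i-1}\yy$ to $u_{i+1}\yy$. Since $\pp\in F$, the two simplices are on opposite sides of $F$. The fold is flat for $\hgt$ by Lemma~\ref{lem:flat}.

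Let $\chi\colon\RR\to\RR$ be the affine function that agrees with $\phi$ at $d(u_{i-1})$ and $d(u_{i+1})$. Both $d(x)$ and $d(x')$ lie strictly between these numbers, and $\phi$ is strictly concave. Therefore,
\[(1-a)\Lambda(x\yy)+a\Lambda(x'\yy)=\Lambda(\pp)=\chi(d(\pp))<(1-a)\phi(d(x))+a\phi(d(x')).\]
As $\Lambda(x\yy)=\phi(d(x))$, we get $\Lambda(x'\yy)<\phi(d(x'))$. So the fold is strict for $\hgt^+$.

\medskip\noindent\textbf{Case 2.} Suppose $i=0$. Write $u_1=tu_0$ with $t\in T$, and let $u_{r+1}=u_1c=tu_r$.

Assume first that $u_{r+1}<u_r$. By strong exchange, we get a word for $u_1c$ by deleting a letter from $\mathsf us_1\cdots s_r$. This letter is not in $\mathsf u$, since $\ell(u_1)>\ell(u_0)$. Hence, $u_0^{-1}u_1c\in W_{\langle s\rangle}$ for some $s\in S$. But $u_0^{-1}u_1c=u_1^{-1}u_0c=u_1^{-1}u_r$. So $[u_1,u_r]$ lies in a single coset of $W_{\langle s\rangle}$. By Lemma~\ref{lem:orbit}(d), this contradicts the hypothesis on $F$.

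Thus, $u_{r+1}>u_r$. Since $\ell(u_1c)\leq\ell(u_1)+r=\ell(u_r)+1$, this relation is a cover. Let $\nabla'$ be the simplex of the chain $u_1\lessdot\cdots\lessdot u_{r+1}$, and write $d_j=d(u_j)$. By Lemma~\ref{lem:orbit}(a), both $u_1\yy-u_0\yy$ and $u_{r+1}\yy-u_r\yy$ are negative multiples of $\beta_t$, so
\begin{equation}\label{eq:parallel}
u_{r+1}\yy-u_r\yy=\frac{d_{r+1}-d_r}{d_1-d_0}\,(u_1\yy-u_0\yy).
\end{equation}
As $u_1\yy$ and $u_r\yy$ lie in $F$, the points $u_0\yy$ and $u_{r+1}\yy$ are on opposite sides of $F$. The fold is strict for $\hgt$ by Lemma~\ref{lem:bend}. Since $0<\phi'\leq1$ on $[0,\infty)$, equation \eqref{eq:parallel} gives
\[\Lambda(u_{r+1}\yy)=\phi(d_r)+(d_{r+1}-d_r)\,\frac{\phi(d_1)-\phi(d_0)}{d_1-d_0}<\phi(d_{r+1})+(d_{r+1}-d_r).\]
Combining this with Lemma~\ref{lem:bend}, we get $(L_{u_0}+\Lambda)(u_{r+1}\yy)<\hgt^+(u_{r+1}\yy)$. So the fold is also strict for $\hgt^+$.

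\medskip\noindent\textbf{Case 3.} Suppose $i=r$. We get a reduced word for $u_{r-1}$ by deleting a letter from $\mathsf us_1\cdots s_r$. If this letter were not in $\mathsf u$, then $[u_0,u_{r-1}]$ would lie in a coset of some $W_{\langle s\rangle}$, again contradicting the hypothesis on $F$. So $u_{r-1}=u_{-1}c$ for some $u_{-1}\lessdot u_0$. Let $\nabla'$ be the simplex of the chain $u_{-1}\lessdot\cdots\lessdot u_{r-1}$. The last paragraph of Case~2 applies to $u_{-1}\lessdot\cdots\lessdot u_r$, with the roles of $\nabla$ and $\nabla'$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:orbit}(c) and~\ref{lem:simplices} and Proposition~\ref{prop:folds}, we can apply Proposition~\ref{prop:walk} to $\Theta=\SBDW_\yy(W,c)$ with either height function. In particular, the SBDW simplices cover $\Perm_\yy$, and hence so do the polytopes $Q_u$.

For $h=\hgt^+$, all folds are strict. Thus, $\hgt^+_\nabla(w\yy)\leq\hgt^+(w\yy)$ for all $\nabla$ and $w$. Equality forces $n=0$ in Proposition~\ref{prop:walk}, which means that $w\yy$ is a vertex of $\nabla$. This proves the first assertion of (b).

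Now let $h=\hgt$, let $u\in W_c^+$, and let $\nabla$ have base $u$. Then $L_u(w\yy)=\hgt_\nabla(w\yy)\leq\hgt(w\yy)$ for all $w$. If equality holds, then all folds in the sequence are flat, so $\nabla_n$ has base $u$ and $w\in[u,uc]$. Together with Lemma~\ref{lem:flat}, this shows that
\begin{equation}\label{eq:contact}
L_u\text{ supports }\hgt\text{ with contact set }[u,uc]\yy\qquad(u\in W_c^+),
\end{equation}
which proves (a).

Finally, apply Proposition~\ref{prop:walk} to the same $\nabla$ and any $\xx\in Q_u$. On the vertices of $Q_u$, we have $\hgt_{\nabla_n}\leq\hgt=L_u$. Hence, $\hgt_{\nabla_n}(\xx)\leq\hgt_\nabla(\xx)$, and all folds in the sequence are flat. So $\xx$ lies in a simplex with base $u$, which completes the proof of (b).
\end{proof}

\section{Combinatorics of the Triangulation}\label{sec:combinatorics}

\subsection{Faces}
The function $L_u$ was defined for every $u\in W$. Adjoining a free generator to $W$ lets us extend \eqref{eq:contact} to all of these functions.

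\begin{proposition}\label{prop:all}
For every $u\in W$, the function $L_u$ supports $\hgt$ with contact set $[u,u*c]\yy$.
\end{proposition}

\begin{proof}
Let $\widetilde W$ be the Coxeter group obtained by adjoining a generator $s_0$ with $m_{0i}=\infty$ for $1\leq i\leq r$. Let $\widetilde c=s_0c$. Choose a base point for $\widetilde W$ whose pairings with $\alpha_1,\ldots,\alpha_r$ agree with those of $\yy$. The Euler form of $\widetilde c$ restricts to $E$ on $U$. So in the action for $\widetilde W$, the generators $\bs_1,\ldots,\bs_r$ restrict to the same bijections of $U[q^{\pm1}]$ as before. Consequently, for $u,w\in W$, the right side of \eqref{eq:gap} is the same in $\widetilde W$ as in $W$.

Since $\widetilde W$ is the free product of $\langle s_0\rangle$ and $W$, we have $\ell(us_0c)=\ell(u)+1+r$. Thus, $u\in\widetilde W^+_{\widetilde c}$. By \eqref{eq:contact} for $\widetilde W$, the right side of \eqref{eq:gap} is nonnegative, and it vanishes exactly when $u\leq w\leq us_0c$. Reduced words for $w$ do not use $s_0$, so the subword property shows that $w\leq us_0c$ if and only if $w\leq u*c$.
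\end{proof}

We now put $Q_u=\conv([u,u*c]\yy)$ for every $u\in W$. This agrees with the earlier definition on $W_c^+$.

\begin{lemma}\label{lem:face}
For each $u\in W$, there exists $v\in W_c^+$ such that $[u,u*c]\subseteq[v,vc]$ and $Q_u$ is a face of $Q_v$.
\end{lemma}

\begin{proof}
Let $\pp$ be the average of the points of $[u,u*c]\yy$, and choose $v\in W_c^+$ with $\pp\in Q_v$. By Proposition~\ref{prop:all}, the function $L_v-L_u$ is nonnegative on $Q_v$ and nonpositive on $[u,u*c]\yy$. Evaluating at $\pp$ shows that it vanishes on $[u,u*c]\yy$. So this set lies in the contact set of $L_v$, and $Q_u$ is the face of $Q_v$ on which $L_v-L_u$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Proposition~\ref{prop:lift} shows that (i) implies (ii). Lemma~\ref{lem:flat} and Proposition~\ref{prop:all} show that (ii) implies (iii). By Lemma~\ref{lem:face}, every chain in $[u,u*c]$ extends to the chain of an SBDW simplex, so (iii) implies (i). A set of pairwise adjacent vertices is a Bruhat chain. If $u$ is its minimum, then it lies in $[u,u*c]$ by (iii), so it spans a simplex.
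\end{proof}

For finite $W$, the next lemma follows from the fact that faces of Bruhat interval polytopes come from Bruhat intervals \cite[Theorem~5.1]{CDM}. We give a direct proof for arbitrary $W$. From now on, we identify a vertex $w\yy$ with $w$ when convenient.

\begin{lemma}\label{lem:top}
For $u\in W$, the vertex set of each nonempty face of $Q_u$ has a greatest element in Bruhat order. In particular, the endpoints of an edge of $Q_u$ are comparable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:face}, we may assume $u\in W_c^+$. Let $G$ be a face of dimension $k\geq1$. The triangulation of $Q_u$ restricts to a triangulation of $G$ whose simplices are chains of $[u,uc]$. As in any triangulation of a polytope, every vertex of $G$ lies in a $k$-simplex, and any two $k$-simplices are connected through shared $(k-1)$-faces. So it suffices to show that two $k$-simplices with vertex sets $\sigma\cup\{m\}$ and $\sigma\cup\{m'\}$, where $m\neq m'$, have the same greatest element.

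Let $a$ be the greatest element of $\sigma$. We show that $m,m'<a$. If exactly one of $m,m'$ were above $a$, then $\sigma\cup\{m,m'\}$ would be a chain. By Lemma~\ref{lem:simplices}, this would give $k+2$ affinely independent points in $G$, which is impossible.

Suppose $m,m'>a$. The two simplices lie on opposite sides of their common face within $G$, so the segment from $m\yy$ to $m'\yy$ meets the affine span of $\sigma\yy$ in a point $\pp$. For $x\in[u,uc]$, we have $a^{-1}x\yy-\yy\in\Mov(a^{-1}x)$. By Lemma~\ref{lem:Euler}, this space lies in $\Mov(u^{-1}a)$ if $x\leq a$ and in $\Mov(a^{-1}uc)$ if $x\geq a$. Hence,
\[a^{-1}\pp-\yy\in\Mov(u^{-1}a)\cap\Mov(a^{-1}uc)=\{0\}.\]
So $a\yy=\pp$ lies between $m\yy$ and $m'\yy$, contradicting Lemma~\ref{lem:orbit}(c).
\end{proof}

\subsection{The noncrossing Bruhat order}
By Theorem~\ref{thm:edges}, the covers of $\leq_c$ are the Bruhat covers $u\lessdot v$ with $v\leq u*c$. They include all covers $u\lessdot us$ of the right weak order. If $x\in[u,u*c]$, then $u*c\leq x*c$. It follows that
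\begin{equation}\label{eq:local}
\text{the orders $\leq$ and $\leq_c$ agree on each interval $[u,u*c]$.}
\end{equation}
Write $u\dle w$ if $\bu^{-1}\bw\in\BD^+$. This relation is transitive, and $u\leq_cw$ implies $u\dle w$ by Theorem~\ref{thm:edges}. The next proposition gives both the converse and the lattice property.

\begin{proposition}\label{prop:head}
Suppose $u\leq_cw$, and let $Z=\{x\in[u,u*c]:x\dle w\}$. Then $Z$ is the vertex set of a face of $Q_u$, and every $x\in Z$ satisfies $x\leq_cw$.
\end{proposition}

\begin{proof}
Fix $w$. The maps \eqref{eq:action} preserve $U[q]$. So for $v\dle w$, the vector $X_{\bv^{-1}\bw}$ is a polynomial in $q$ and can be evaluated at $q=0$. Define a linear function on $U$ and an affine function on $\Aff$ by
\[f_v(\delta)=(\delta,\yy)-E\big(\delta,X_{\bv^{-1}\bw}(0)\big)\qquad\text{and}\qquad g_v(\xx)=f_v(\yy-v^{-1}\xx).\]
If $v=u\pi\in Z$, then $X_{\bu^{-1}\bw}=\pi_c\cdot X_{\bv^{-1}\bw}$ by Theorem~\ref{thm:edges}. Setting $q=0$ in \eqref{eq:simple} gives
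\begin{equation}\label{eq:projection}
f_u(\delta)=\begin{cases}0&\text{if }\delta\in\Mov(\pi),\\ f_v(\delta)&\text{if }E(\delta,\gamma)=0\text{ for all }\gamma\in\Mov(\pi).\end{cases}
\end{equation}
In particular, $g_u$ vanishes on $Z\yy$. It therefore suffices to prove the following claim, which shows that $Z$ is the vertex set of the face of $Q_u$ where $g_u$ is minimized.

\medskip\noindent\textbf{Claim.} For $x\in[u,u*c]$, we have $g_u(x\yy)\geq0$, and equality implies $x\leq_cw$.

\medskip
We induct on $\ell(w)-\ell(u)$. If $u=w$, then $g_u(x\yy)=(\yy-u^{-1}x\yy,\yy)$. By Lemma~\ref{lem:orbit}(a), this is positive unless $x=u$.

Otherwise, choose $v=ut$ such that $v$ covers $u$ in $\leq_c$ and $v\leq_cw$. Let $x\in[v,u*c]$, and put $\delta=\yy-v^{-1}x\yy\in\Mov(v^{-1}x)$. By Lemma~\ref{lem:face}, the chain $u\lessdot v\leq x$ extends to the chain of an SBDW simplex. So $E(\delta,\beta_t)=0$ by Lemma~\ref{lem:Euler}. Moreover, $\yy-u^{-1}x\yy=\yy-tv^{-1}x\yy$ differs from $\delta$ by a multiple of $\beta_t$. Thus, \eqref{eq:projection} with $\pi=t$ gives
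\begin{equation}\label{eq:same}
g_u(x\yy)=f_u(\delta)=f_v(\delta)=g_v(x\yy)\qquad\text{for all }x\in[v,u*c].
\end{equation}
Since $[v,u*c]\subseteq[v,v*c]$, these values are nonnegative by induction. We also have $g_u(u\yy)=g_u(v\yy)=0$.

By Lemma~\ref{lem:top}, each vertex of $Q_u$ adjacent to $v$ is comparable to $v$, so it equals $u$ or lies in $[v,u*c]$. Hence, $g_u$ does not decrease along any edge of $Q_u$ leaving $v\yy$. It follows that $v\yy$ minimizes $g_u$ on $Q_u$. So $g_u\geq0$ on $Q_u$, and its zero set is a face containing $v\yy$. Let $m$ be the greatest vertex of this face. Then $m\geq v$, so $g_v(m\yy)=0$ by \eqref{eq:same}, and $m\leq_cw$ by induction. Every vertex $x$ of the face satisfies $x\leq m$, so $x\leq_cm\leq_cw$ by \eqref{eq:local}.
\end{proof}

We will use a lemma of Bj\"orner, Edelman, and Ziegler \cite[Lemma~2.1]{BEZ}: a finite poset with a least and a greatest element is a lattice if any two elements covering a common element have a join.

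\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We first show that $x\dle w$ implies $x\leq_cw$, by induction on $\ell(x)$. This holds for $x=e$ because $\leq_c$ contains the right weak order. Otherwise, choose $s\in S$ with $u=xs<x$. Then $u\dle x\dle w$, so $u\leq_cw$ by induction. Since $x\in[u,u*c]$, Proposition~\ref{prop:head} gives $x\leq_cw$. Thus, $\leq_c$ and $\dle$ coincide. The $c$-noncrossing weak order contains $\leq_c$ by Theorem~\ref{thm:edges} and is contained in $\dle$ by definition, so it equals both.

Next, suppose $x$ and $x'$ cover $u$ in $\leq_c$. Let $j$ be the greatest vertex of the smallest face of $Q_u$ containing $x$ and $x'$. Then $x,x'\leq_cj$ by \eqref{eq:local}. If $w$ is any upper bound of $x$ and $x'$ in $\leq_c$, then the face in Proposition~\ref{prop:head} contains $x$ and $x'$. So it contains $j$, and $j\leq_cw$. Hence, $j$ is the join of $x$ and $x'$. By the Bj\"orner--Edelman--Ziegler lemma, every principal order ideal of $(W,\leq_c)$ is a finite lattice.

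Finally, we show that any two elements have a common upper bound. If $v$ covers $u$ in $\leq_c$, then $v\leq u*c\leq v*c$, so \eqref{eq:local} gives
\[v\leq_cu*c\leq_cv*c.\]
In particular, $u\mapsto u*c$ preserves $\leq_c$. Let $z_0=e$ and $z_{n+1}=z_n*c$, so that $z_n\leq_cz_{n+1}$. If $u\leq_cz_n$ and $v$ covers $u$, then $v\leq_cu*c\leq_cz_{n+1}$. By induction, $w\leq_cz_n$ whenever $\ell(w)\leq n$. So any two elements lie in a principal order ideal, and their meet there is their meet in $W$. Their set of upper bounds is nonempty and closed under meets, so an upper bound of minimum length is their join.
\end{proof}

\begin{remark}\label{rem:definition}
In \cite[Definition~7.3]{DSW}, the set $\{\bw:w\in W\}$ is identified with the interval from the identity to the lift of the long element in the order on the positive Artin monoid. That interval can contain additional braids. In Example~\ref{ex:S3}, the reflection $t=s_2s_1s_2$ satisfies $\bs_2t_c=\bs_1\bs_2$, so $\bs_2^2$ is covered by $\bs_2^2t_c=\bs_2\bs_1\bs_2$. We have therefore taken the $c$-noncrossing weak order on $W$ to be the order induced on $\{\bw:w\in W\}$. One could instead take the order generated by the covers $\bw=\bu t_c$ with $u,w\in W$. Theorems~\ref{thm:edges} and~\ref{thm:lattice} show that both readings give $\leq_c$.
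\end{remark}

\section{Future Work}\label{sec:future}

\subsection{Singular base points}
Definition~\ref{def:height} makes sense when $\yy$ lies on the boundary of $\BB$, where some SBDW simplices collapse. Do the surviving simplices always form a regular triangulation of $\conv(W\yy)$?

\subsection{Concordancy posets and pure braids}
We have not addressed the conjectures of \cite{DSW} on concordancy posets or on presentations of the pure braid group. Our proofs used the Burau action only at $q=0$ and to first order at $q=1$. It would be interesting to know what the full vectors $X_\bw(q)$ say about these problems.

\end{document}
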